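\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{Principal submatrices, restricted invertibility for subspaces and a quantitative F\"uredi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a restricted invertibility theorem for subspaces with a sharp constant. Suppose that the projections $P_i$ onto a family of $m$ dimensional subspaces satisfy $\sum x_iP_i\le I$. Then one can select $(1-\epsilon)\sum x_i/(m-1+\frac1m)$ of the subspaces so that their Gram matrix is bounded below in terms of $m$ and $\epsilon$ alone. The constant $m-1+\frac1m$ is optimal for $m\le 2$ and whenever $m-1$ is a prime power. For lines this is the Bourgain-Tzafriri principle in Vershynin's form, and for coordinate subspaces it is F\"uredi's theorem on hypergraph matchings. A second, explicit estimate is sharp for families of small redundancy. It shows that the optimal proportion in the Bourgain-Tzafriri theorem on principal submatrices of zero diagonal complex matrices is $\frac13$, and that it is $\frac1{2k+1}$ for $k$ matrices at once.
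\end{abstract}

\section{Introduction}

A family of unit vectors that does not concentrate in any direction contains a large subfamily that is linearly independent in a quantitative sense. This is the restricted invertibility principle of Bourgain and Tzafriri \cite{BT87}. Vershynin \cite{Ver} found how large the subfamily can be.

\begin{theorem}[Bourgain-Tzafriri, Vershynin]\label{BTV}
For every $\epsilon>0$ there is a $\delta>0$ with the following property. If $u_1,\dots,u_n$ are unit vectors and $\sum x_iu_iu_i^*\le I$ with $x_i\ge0$, then there is a set $S\subset[n]$ with $|S|\ge(1-\epsilon)\sum x_i$ such that the Gram matrix of $(u_i)_{i\in S}$ is at least $\delta I$.
\end{theorem}

For the normalized columns of a matrix, one can take $\sum x_i$ to be the stable rank. The barrier method gives $\delta$ of order $\epsilon^2$ \cite{SS,You}, and there are refinements in \cite{MSS3,NY,Rav}. A companion theorem \cite{BT91} concerns principal submatrices. We write $T_S$ for the submatrix of $T$ formed by the rows and columns in $S$.

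\begin{theorem}[Bourgain-Tzafriri]\label{BT2}
There are constants $c>0$ and $x<1$ such that every zero diagonal contraction $T\in M_n(\C)$ has a principal submatrix with $|S|\ge cn$ and $\|T_S\|\le x$.
\end{theorem}

Ravichandran \cite{Rav} approached both theorems by applying interlacing polynomials directly to principal submatrices. For hermitian $T$ and $c\le\frac12$, he obtained a submatrix of size $cn$ with $\lambda_{\max}(T_S)\le2\sqrt{c-c^2}$. Bounding the norm took a second application, which reduced the size to $c^2n$. Ravichandran and Srivastava \cite{RS} later bounded the largest eigenvalues of $k$ hermitian zero diagonal contractions by $x$ on a common set of size $x^2n/6k$. This has the right order of magnitude, but does not determine how large $c$ can be.

The source of the difficulty is that in these problems an index carries a subspace instead of a vector. If $T$ is unitary, for example, then $\|T_S\|<1$ says exactly that the planes $\operatorname{span}(e_i,Te_i)$, $i\in S$, are linearly independent. One is therefore led to ask for the sharp form of Theorem \ref{BTV} for subspaces. Independent families of subspaces do not form a matroid, and counting dimensions no longer predicts the answer.

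Let $E_1,\dots,E_n$ be $m$ dimensional subspaces of $\C^d$. Choose isometries $V_i:\C^m\to E_i$ and let $P_i=V_iV_i^*$. The \emph{Gram matrix} of the family is the block matrix $G=(V_i^*V_j)$. For a block matrix, $G_S$ keeps the block rows and columns in $S$. Thus $G_S\ge\delta I$ means that
\[\Big\|\sum_{i\in S}v_i\Big\|^2\ge\delta\sum_{i\in S}\|v_i\|^2\qquad\text{for all }v_i\in E_i.\]
Our main result is the following. Put
\[\kappa_m=m-1+\frac1m.\]

\begin{theorem}\label{main}
For every $m\ge1$ and $\epsilon>0$ there is a $\delta=\delta(m,\epsilon)>0$ with the following property. If $E_1,\dots,E_n$ are $m$ dimensional subspaces and $\sum x_iP_i\le I$ with $x_i\ge0$, then there is a set $S\subset[n]$ such that
\[|S|\ge\frac{1-\epsilon}{\kappa_m}\sum x_i\qquad\text{and}\qquad G_S\ge\delta I.\]
The constant $\kappa_m$ cannot be decreased if $m\le2$, or if there is a projective plane of order $m-1$.
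\end{theorem}

When $m=1$ this is Theorem \ref{BTV}. When the $E_i$ are coordinate subspaces, they are the edges of an $m$ uniform hypergraph, the $x_i$ form a fractional matching, and $S$ is a matching. Letting $\epsilon\to0$, we recover the theorem of F\"uredi \cite{Fur} that the fractional matching number is at most $\kappa_m$ times the matching number. So tilting the subspaces arbitrarily and asking for a dimension free lower bound costs only the factor $1-\epsilon$.

Here is the statement in terms of linear operators. It follows by discarding the blocks that are not injective and taking $E_i$ to be the range of $T_i$, with $x_i=s_{\min}(T_i)^2/\|T\|^2$.

\begin{corollary}
Let $T=[T_1\mid\cdots\mid T_n]$, where each block $T_i$ has $m$ columns. There is a set $S\subset[n]$ such that
\[|S|\ge\frac{1-\epsilon}{\kappa_m}\cdot\frac{\sum s_{\min}(T_i)^2}{\|T\|^2},\qquad
\Big\|\sum_{i\in S}T_iv_i\Big\|^2\ge\delta(m,\epsilon)\sum_{i\in S}\|T_iv_i\|^2\quad(v_i\in\C^m).\]
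\end{corollary}

If the weights are equal and larger than $\frac1m$, one can select more subspaces, and with an explicit bound.

\begin{theorem}\label{explicit}
Let $A$ be a hermitian matrix made of $n\times n$ blocks of size $m\times m$. Suppose that its diagonal blocks vanish and that $-I\le A\le bI$, where $b>0$. For every $0<x<1$ there is a set $S\subset[n]$ with $\lambda_{\min}(A_S)>-x$ and
\[|S|\ge\frac{x^2\,n}{x^2+\left(\sqrt{mb}+\sqrt{(b+x)(1-x)}\right)^2}.\]
\end{theorem}

For $m=b=1$ and $x=2\sqrt{c-c^2}$ with $c<\frac12$, the right side is $cn$. In the zero diagonal case we thus get exactly the interlacing bound of \cite{Rav}, although the proof uses no polynomials. Taking $m=2k$ gives the optimal range of $c$ in Theorem \ref{BT2}.

\begin{theorem}\label{third}
Let $T^{(1)},\dots,T^{(k)}\in M_n(\C)$ be zero diagonal contractions, not necessarily hermitian. For every $0<x<1$ there is a set $S\subset[n]$ such that
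\[|S|\ge\frac{x^2\,n}{2k+1+2\sqrt{2k(1-x^2)}}\qquad\text{and}\qquad\max_j\|T^{(j)}_S\|<x.\]
In particular, every proportion below $\frac1{2k+1}$ is attained with a norm bound $x<1$ independent of $n$. No proportion above $\frac1{2k+1}$ is.
\end{theorem}

Applying Theorem \ref{main} with $x_i=1/B$, and Theorem \ref{explicit} with $A=G-I$ and $x$ close to $1$, we get a single statement covering both regimes. The two terms in the minimum agree at $B=m$.

\begin{corollary}\label{both}
If $E_1,\dots,E_n$ are $m$ dimensional subspaces with $\sum P_i\le BI$, then there is a set $S$ such that
\[|S|\ge\frac{(1-\epsilon)\,n}{\min\{\kappa_mB,\ m(B-1)+1\}},\]
and $G_S$ is bounded below by a positive constant depending only on $m$, $B$ and $\epsilon$.
\end{corollary}

We now describe the proof of Theorem \ref{main}. For hypergraphs, one can pass to a vertex of the fractional matching polytope. Counting the tight constraints shows that its nonzero weights are at least $\frac1m$ on average, and large weights make a greedy selection efficient. See Chan and Lau \cite{CL}, and Anegg, Angelidakis and Zenklusen \cite{AAZ}. We follow this plan, but tight constraints cannot be counted in our problem. An arbitrarily small perturbation of the subspaces can destroy them without helping the smallest singular value.

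In place of a vertex, we use the maximizer of a regularized log determinant functional to which a large convex term has been added. The second derivative test at the maximizer produces many block diagonal matrices that almost commute with a rescaled Gram matrix. The key point, Proposition \ref{count}, is that these can be made to almost commute with one another. Their number is then bounded by a trace.

\begin{remark}
Selecting subspaces that are merely independent is the matroid matching problem. Its fractional relaxations are studied in \cite{VV,LSV}. The rescaling we use is a regularized version of the one attached to Brascamp-Lieb inequalities \cite{Bar,GGOW}. Choosing a submatrix by maximizing a determinant is standard in numerical linear algebra, see \cite{GE}. The recent theorem of Chen and Liu \cite{ChenLiu} concerns a different block problem, in which a prescribed number of vectors is taken from each group.
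\end{remark}

Throughout, $\Tr$ is the unnormalized trace, $\|\cdot\|_2$ is the Hilbert-Schmidt or Euclidean norm, and scalars stand for multiples of the identity. All blocks have size $m\times m$. Empty matrices have determinant $1$ and count as positive definite.

\section{The method of maximal determinants}

We use two elementary inequalities for hermitian $m\times m$ matrices. Both follow by induction from their versions for two eigenvalues.
\begin{align}
\det(I-B)&\ge1-\Tr B&&\text{if }0\le B\le I,\label{el1}\\
\Tr M&\le m-1+\det M&&\text{if }M\ge I.\label{el2}
\end{align}

\begin{proof}[Proof of Theorem \ref{explicit}]
Put $p=(b+x)(1-x)$ and $\tau=1+\sqrt{mb/p}$. Among the sets $S$ for which $x+A_S$ is positive definite, choose one that maximizes
\[\tau^{|S|}\det(I+A_S/x).\]
Let $s=|S|$ and $R=(x+A_S)^{-1}$.

For $i\notin S$, let $B_i=A_{iS}RA_{Si}/x\ge0$. The Schur complement of $I+A_S/x$ in $I+A_{S\cup\{i\}}/x$ is $I-B_i$. If $\Tr B_i<1-1/\tau$, then this complement is positive definite, and by (\ref{el1}) its determinant exceeds $1/\tau$. This contradicts the choice of $S$. Summing over $i\notin S$ gives
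\begin{equation}\label{out}
x(1-1/\tau)(n-s)\le\Tr\left(RA_{S,S^c}A_{S^c,S}\right).
\end{equation}
In particular $s>0$.

For $i\in S$, the block $xR_{ii}$ is the inverse of the corresponding Schur complement for $S\setminus\{i\}$. Hence $xR_{ii}\ge I$, and comparing $S$ with $S\setminus\{i\}$ shows that $\det(xR_{ii})\le\tau$. By (\ref{el2}),
\begin{equation}\label{in}
x\Tr R\le s(m-1+\tau).
\end{equation}

Compressing the inequality $(b-A)(1+A)\ge0$ to $S$, we get
\[A_{S,S^c}A_{S^c,S}\le(b-A_S)(1+A_S)=p+(x+A_S)(b+x-1-A_S).\]
Since $\Tr A_S=0$, the right side of (\ref{out}) is at most $p\Tr R+ms(b+x-1)$. We multiply by $x$ and use (\ref{in}) and the identity $p+x(b+x-1)=b$ to obtain
\[x^2(1-1/\tau)(n-s)\le s\big(mb+p(\tau-1)\big).\]
With our value of $\tau$, this reads $x^2(n-s)\le s(\sqrt{mb}+\sqrt p)^2$, which is the stated bound.
\end{proof}

\begin{remark}
The proof only uses that the objective cannot be increased by adding or removing a single index. Any set at which this local search stops will do.
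\end{remark}

\begin{proof}[Proof of the estimate in Theorem \ref{third}]
Form the hermitian contraction
\[A=\bigoplus_{j=1}^k\begin{pmatrix}0&T^{(j)}\\T^{(j)*}&0\end{pmatrix},\]
and group together the $2k$ coordinates that belong to each $i\in[n]$. The diagonal blocks vanish, and $\lambda_{\min}(A_S)=-\max_j\|T^{(j)}_S\|$. Apply Theorem \ref{explicit} with $m=2k$ and $b=1$.
\end{proof}

The optimality assertions are proved in Section \ref{tight}. We next show that for Theorem \ref{main} it is enough to bound a determinant from below. We need the barrier estimate of \cite[Section 3]{Rav}, which comes from the method of Batson, Spielman and Srivastava \cite{BSS}. A proof is included in the appendix.

\begin{lemma}\label{barrier}
Let $H$ be a positive definite $N\times N$ matrix with $\Tr H^{-1}\le\varphi$. For every integer $0\le j<N$, there is a principal submatrix of size $N-j$ whose smallest eigenvalue is at least $(j+1)/\varphi$.
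\end{lemma}

\begin{lemma}\label{detsing}
Let $0<\omega,\epsilon<1$. If the Gram matrix of a family of $m$ dimensional subspaces satisfies $\det G_S\ge\omega^{|S|}$, then there is an $S'\subset S$ with
\[|S'|\ge(1-2\epsilon)|S|,\qquad G_{S'}\ge\frac{\epsilon\,\omega^{1/\epsilon}}{m}\,I.\]
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty. Let $t=\omega^{-1/\epsilon}$ and choose $U\subset S$ to maximize $t^{|U|}\det G_U$. Since $\det G_U\le1$, we have $t^{|U|}\ge(t\omega)^{|S|}$, that is, $|U|\ge(1-\epsilon)|S|$.

As before, each diagonal block of $G_U^{-1}$ is at least $I$ and has determinant at most $t$. So $\Tr G_U^{-1}\le mt|U|$. Apply Lemma \ref{barrier} with $j=\lfloor\epsilon|U|\rfloor$, and discard every block that has lost a coordinate.
\end{proof}

\section{Almost commuting block diagonal matrices}

Let $\cD$ be the real Euclidean space of hermitian block diagonal matrices $\phi=\phi_1\oplus\cdots\oplus\phi_n$, with the Hilbert-Schmidt inner product. Given a positive contraction $K$ with $n\times n$ blocks, define a quadratic form on $\cD$ by
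\begin{equation}\label{form}
\cL(\phi)=\Tr K\phi^2-\Tr K\phi K\phi=\tfrac12\|[K,\phi]\|_2^2+\|(K-K^2)^{1/2}\phi\|_2^2.
\end{equation}
We have $0\le\cL(\phi)\le\|\phi\|_2^2$.

The next proposition replaces the count of tight constraints. It bounds the number of blocks whose traces can be prescribed freely while $\cL$ stays very small.

\begin{proposition}\label{count}
For all $m,R\ge1$ and $0<\gamma<1$ there is an $\eta>0$ with the following property. Let $K$ be a positive contraction with $n\times n$ blocks, and let $J\subset[n]$ be such that $K_{ii}\ge\gamma I$ for $i\in J$. Suppose that for every $f\in\R^J$ there is a $\phi\in\cD$ with
\[\Tr\phi_i=f_i\quad(i\in J),\qquad\|\phi\|_2^2\le R\|f\|_2^2,\qquad\cL(\phi)\le\eta\|f\|_2^2.\]
Then $|J|\le\Tr K+\gamma n$.
\end{proposition}

We first prove two lemmas about Gaussian matrices. All Gaussian vectors are centered and may be degenerate.

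\begin{lemma}\label{leibniz}
Let $\phi,\phi'$ be independent copies of a Gaussian vector in $\cD$, with $\E\|\phi_i\|_2^2\le v$ for all $i$. Then, for an absolute constant $C$,
\[\E\,\cL\big([\phi',[\phi',\phi]]\big)\le Cv^2\,\E\,\cL(\phi).\]
\end{lemma}

\begin{proof}
The last expression in (\ref{form}) is the square of a seminorm on all block diagonal matrices. So it is enough to treat a product $abc$ in which each factor is $\phi$ or $\phi'$. With $D=(K-K^2)^{1/2}$, we have
\begin{align*}
[K,abc]_{ij}&=[K,a]_{ij}b_jc_j+a_i[K,b]_{ij}c_j+a_ib_i[K,c]_{ij},\\
(Dabc)_{ij}&=(Da)_{ij}b_jc_j.
\end{align*}
Each term is a product of three Gaussian matrices, and every Gaussian vector $X$ satisfies $\E\|X\|_2^6\le15(\E\|X\|_2^2)^3$. By H\"older's inequality, each term in the first line has expected squared norm at most $15v^2\,\E\|[K,\phi]_{ij}\|_2^2$. For the second line the bound is $15v^2\,\E\|(D\phi)_{ij}\|_2^2$. Now sum over $i$ and $j$.
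\end{proof}

\begin{lemma}\label{diag}
For all $m$ and $v,\beta>0$ there is a constant $C_\beta=C(m,v,\beta)$ with the following property. Let $X,X'$ be independent copies of a Gaussian hermitian $m\times m$ matrix with $\E\|X\|_2^2\le v$. Then there is a deterministic orthonormal basis in which the diagonal part $X^d$ of $X$ satisfies
\[\E\|X-X^d\|_2^2\le\beta+C_\beta\,\E\|[X,X']\|_2^2.\]
\end{lemma}

\begin{proof}
The possible covariances of $X$ form a compact set. Let $u$ be the minimum of the left side over all orthonormal bases, and let $w=\E\|[X,X']\|_2^2$. Both are continuous functions of the covariance. If $w=0$, then the support of $X$ consists of commuting hermitian matrices, and so $u=0$. Hence $w$ has a positive lower bound on the compact set where $u\ge\beta$. Since $u\le v$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Let $\eta=2^{-q}$, where the integer $q$ will be chosen at the end. The constants $C_1,C_2$ below depend only on $m$ and $R$.

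For $t\ge\eta$ and $f\in\R^J$, let $\phi^t(f)$ be the minimizer of $\cL(\phi)/t+\|\phi\|_2^2$ subject to $\Tr\phi_i=f_i$ for $i\in J$. It is linear in $f$. By hypothesis the minimum is at most $(R+1)\|f\|_2^2$, and in particular
\begin{equation}\label{lift}
\|\phi^t(f)\|_2^2\le(R+1)\|f\|_2^2.
\end{equation}
Let $g$ be a standard Gaussian vector in $\R^J$, and let $h(t)$ be the expected value of the minimum for $f=g$. Then $0\le h(t)\le(R+1)n$. Using $\phi^t(g)$ as a competitor at $2t$, we get
\[h(2t)\le h(t)-\frac{\E\,\cL(\phi^t(g))}{2t}.\]
We sum this over the $q$ values $t=\eta,2\eta,\dots,\frac12$. For at least one of them, which we now fix,
\begin{equation}\label{small}
\E\,\cL(\phi^t(g))\le C_1\frac{tn}{q}.
\end{equation}

Let $\phi=\phi^t(g)$ and let $\phi'$ be an independent copy. Each block lies in a real space of dimension $m^2$, so (\ref{lift}) gives $\E\|\phi_i\|_2^2\le v:=m^2(R+1)$.

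The matrix $\psi=[\phi',[\phi',\phi]]$ belongs to $\cD$, and all its blocks have trace zero. It is therefore an admissible variation in the problem that defines $\phi$. Writing $\cL(\cdot,\cdot)$ for the bilinear form of $\cL$, we conclude that
\[\cL(\phi,\psi)+t\Tr\phi\psi=0.\]
But $\Tr\phi\psi=\|[\phi,\phi']\|_2^2$. By the Cauchy-Schwarz inequality, Lemma \ref{leibniz} and (\ref{small}),
\[\E\|[\phi,\phi']\|_2^2\le\frac1t\big(\E\,\cL(\phi)\big)^{1/2}\big(\E\,\cL(\psi)\big)^{1/2}\le C_2\frac nq.\]

Now apply Lemma \ref{diag} in each block, and write all matrices in the resulting bases. Let $\phi^d(f)$ be the diagonal part of $\phi^t(f)$. Its blocks have the same traces as those of $\phi^t(f)$, and
\[\E\,\cL(\phi^d(g))\le2\,\E\,\cL(\phi)+2\,\E\|\phi-\phi^d(g)\|_2^2\le2\Big(\frac{C_1}q+\beta+\frac{C_\beta C_2}q\Big)n.\]
Put $\zeta=\gamma^2/2m$. We choose $\beta=\zeta^2/4$, and then $q$ so large that the right side is at most $\zeta^2n$. The quadratic form $f\mapsto\cL(\phi^d(f))$ on $\R^J$ then has trace at most $\zeta^2n$. So there is a subspace $U\subset\R^J$ such that
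\[\dim U\ge|J|-\zeta n,\qquad\cL(\phi^d(f))\le\zeta\|f\|_2^2\quad(f\in U).\]

Let $\alpha,\alpha'$ run over the $mn$ scalar coordinates, omitting those with $K_{\alpha\alpha}=0$, whose rows in $K$ vanish. Define
\[N_{\alpha\alpha'}=\frac{|K_{\alpha\alpha'}|^2}{\sqrt{K_{\alpha\alpha}K_{\alpha'\alpha'}}},\qquad u(f)_\alpha=\sqrt{K_{\alpha\alpha}}\;\phi^d(f)_{\alpha\alpha}.\]
The matrix $N$ is positive semidefinite by the Schur product theorem, and $\Tr N=\Tr K$. For $u=u(f)$, formula (\ref{form}) and the assumption on the blocks $K_{ii}$ give
\[\cL(\phi^d(f))=\|u\|_2^2-\langle Nu,u\rangle,\qquad\|u\|_2^2\ge\frac\gamma m\|f\|_2^2.\]
Thus $f\mapsto u(f)$ is injective, and $\langle Nu,u\rangle\ge(1-\gamma/2)\|u\|_2^2$ on the image of $U$. It follows that
\[\Tr K=\Tr N\ge(1-\gamma/2)(|J|-\zeta n)\ge|J|-\gamma n.\qedhere\]
\end{proof}

\section{Optimization}

We now rescale a family so that its weights become about $\frac1m$ or more on average, while their sum hardly decreases. It is essential that the bound on the rescaling does not depend on $n$.

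\begin{proposition}\label{vertex}
For all $m\ge1$ and $0<\gamma\le\frac12$ there is a $\Lambda\ge1$ with the following property. Let $K^0$ be a positive contraction with $n\times n$ blocks, and let $a_i=\lambda_{\min}(K^0_{ii})$. Then there are a positive definite block diagonal matrix $Z$, a positive contraction $K\le Z^{1/2}K^0Z^{1/2}$ and a set $J\subset[n]$ such that, with $y_i=\lambda_{\min}(K_{ii})$,
\begin{enumerate}
\item $y_i\ge\gamma$ and $\|Z_i\|\le\Lambda$ for all $i\in J$;
\item $\sum_{i\in J}y_i\ge\sum_{i=1}^n a_i-4\gamma n$;
\item $|J|\le m\sum_{i\in J}y_i+5m\gamma n$.
\end{enumerate}
\end{proposition}

The starting point is a familiar inequality of Brascamp-Lieb type.

\begin{lemma}\label{capacity}
For $K^0$ and $a_i$ as above, and every positive definite block diagonal $Z$,
\[\log\det(I+K^0Z)\ge\sum a_i\log\det Z_i.\]
\end{lemma}

\begin{proof}
After a unitary change of basis in each block, we have $Z=\operatorname{diag}(z_\alpha)$, and $K^0_{\alpha\alpha}\ge a_i$ for $\alpha$ in the $i$'th block. Let $W=\operatorname{diag}(w_\alpha)$ with $w_\alpha=\max(z_\alpha,1)$, so that $0\le W-I\le Z$.

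Since $K^0$ is a positive contraction, there is a random set $X$ of scalar coordinates such that the probability that $X$ contains a given set is the corresponding principal minor of $K^0$. This is the determinantal process with kernel $K^0$, see \cite{Lyo}. Expanding in principal minors and using Jensen's inequality,
\[\det(I+K^0Z)\ge\det(I+K^0(W-I))=\E\prod_{\alpha\in X}w_\alpha\ge\prod_\alpha w_\alpha^{K^0_{\alpha\alpha}}\ge\prod_i(\det Z_i)^{a_i}.\qedhere\]
\end{proof}

We also need the derivatives of three functions along the curves
\[Z(s)=Z^{1/2}e^{s\phi}Z^{1/2},\qquad\phi\in\cD.\]
Any two positive definite block diagonal matrices are joined by such a curve. Put
\begin{equation}\label{K}
K=I-(I+Z^{1/2}K^0Z^{1/2})^{-1}.
\end{equation}
This is a positive contraction, and $K\le Z^{1/2}K^0Z^{1/2}$. Let $\cL$ be the form (\ref{form}) of this $K$. At $s=0$ we have
\[
\begin{array}{l|l|l}
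\text{function}&\text{first derivative}&\text{second derivative}\\\hline
\log\det(I+K^0Z(s))&\Tr K\phi&\cL(\phi)\\
\log\det Z_i(s)&\Tr\phi_i&0\\
\frac12\|\log Z(s)\|_2^2&\Tr(\phi\log Z)&\text{at least }\|\phi\|_2^2
\end{array}
\]
All entries but the last are direct calculations. The last follows from the semi-parallelogram law \cite[Section 6.1]{Bha} for the metric $d(A,B)=\|\log A^{-1/2}BA^{-1/2}\|_2$ on positive definite matrices. This law says that the geodesic midpoint $Z$ of $A$ and $B$ satisfies
\[d(Z,C)^2\le\tfrac12d(A,C)^2+\tfrac12d(B,C)^2-\tfrac14d(A,B)^2\]
for every $C$. We take $A=Z(-s)$, $B=Z(s)$ and $C=I$, note that $d(A,B)=2|s|\,\|\phi\|_2$, and let $s\to0$.

\begin{proof}[Proof of Proposition \ref{vertex}]
Put $L=2/\gamma$ and $R=16/\gamma^3$. Let $\eta$ be given by Proposition \ref{count} for $m,R,\gamma$, and put
\[M=\max(m,1/\eta),\qquad\mu=\frac1{RM},\qquad\Lambda=e^{1/\mu}.\]
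For $x\in\R^n$ and positive definite block diagonal $Z$, define
\[F(x,Z)=\log\det(I+K^0Z)-\sum x_i\log\det Z_i+\frac\mu2\|\log Z\|_2^2,\qquad\Psi(x)=\min_ZF(x,Z).\]
The first term of $F$ is nonnegative, so $F(x,Z)\to\infty$ as $\|\log Z\|_2\to\infty$, and the minimum exists. By the table, the second derivative of $F$ along each curve $Z(s)$ is at least $\mu\|\phi\|_2^2$. Hence the minimizer is the only critical point, and it is nondegenerate. By the implicit function theorem it depends smoothly on $x$, and $\Psi$ is smooth.

\medskip
\noindent\emph{Choosing the weights.}
Let $Z$ be the minimizer for $x$, and define $K$ by (\ref{K}). The vanishing of the first derivative says that
\begin{equation}\label{first}
K_{ii}=x_iI-\mu\log Z_i.
\end{equation}
Put $e_i=\mu\|\log Z_i\|_2$. All eigenvalues of $K_{ii}$ are within $e_i$ of $x_i$, and in particular $x_i\le1+e_i$.

Following the curve $Z^{1-s}$ from $Z$ to $I$, we see that $F(x,I)\ge\Psi(x)+\frac\mu2\|\log Z\|_2^2$. Since $F(x,I)\le mn\le Mn$, this gives
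\begin{equation}\label{upper}
\frac{\Psi(x)}M\le n-\frac R2\sum e_i^2.
\end{equation}
Now consider
\[\Theta(x)=\frac{\Psi(x)}M+L\sum x_i+\frac12\sum x_i^2,\qquad x\in[0,\infty)^n.\]
By (\ref{upper}) and $e_i\ge x_i-1$, this tends to $-\infty$ at infinity. From here on, $x$ is a maximizer of $\Theta$, and $Z$, $K$, $e_i$ and $y_i=\lambda_{\min}(K_{ii})$ correspond to this $x$.

Lemma \ref{capacity} gives $\Psi(a)\ge0$, so $\Theta(x)\ge\Theta(a)\ge L\sum a_i$. Combining this with (\ref{upper}) and $x_i^2/2\le1+e_i^2$, we get
\[L\sum a_i+\Big(\frac R2-1\Big)\sum e_i^2\le L\sum x_i+2n.\]
Dropping the second term gives a lower bound for $\sum x_i$. Dropping the first, and using $x_i\le(3+e_i^2)/2$ and $L\ge4$, gives $(R/2-L)\sum e_i^2\le2Ln$. Since $R/2-L\ge2L/\gamma^2$, we have $\sum e_i^2\le\gamma^2n$. Thus
\begin{equation}\label{mass}
\sum x_i\ge\sum a_i-\gamma n,\qquad\sum e_i\le\gamma n.
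\end{equation}

Let
\[J=\{i:\ x_i>0,\ y_i\ge\gamma,\ e_i\le1\}.\]
The first assertion of the proposition holds by the definition of $\Lambda$. For $i\in J$ we have $x_i\le y_i+e_i$. For $i\notin J$ we have $x_i\le\gamma+2e_i$, whichever of the three conditions fails. Therefore
\begin{equation}\label{xy}
\sum_{i=1}^nx_i\le\sum_{i\in J}y_i+3\gamma n.
\end{equation}
Together with (\ref{mass}), this proves the second assertion.

\medskip
\noindent\emph{The second derivative test.}
Let $\Pi:\cD\to\R^J$ be the map $\phi\mapsto(\Tr\phi_i)_{i\in J}$. Let $H$ be the Hessian of $\phi\mapsto F(x,Z^{1/2}e^\phi Z^{1/2})$ at $0$, and let $Q$ be the operator of the form $\cL(\phi)+\mu\|\phi\|_2^2$. The table shows that $H\ge Q>0$.

The function $F$ is affine in $x$, and its mixed derivative in $(x_i)_{i\in J}$ and $\phi$ is $-\Pi$. So the Hessian of $\Psi$ in the coordinates $J$ is $-\Pi H^{-1}\Pi^*$. These coordinates of $x$ are strictly positive and $x$ maximizes $\Theta$. It follows that
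\[\Pi Q^{-1}\Pi^*\ge\Pi H^{-1}\Pi^*\ge MI.\]
Given $f\in\R^J$, let $\phi=Q^{-1}\Pi^*(\Pi Q^{-1}\Pi^*)^{-1}f$. Then $\Pi\phi=f$ and
\[\cL(\phi)+\mu\|\phi\|_2^2=\langle(\Pi Q^{-1}\Pi^*)^{-1}f,f\rangle\le\frac{\|f\|_2^2}M.\]
In particular, $\cL(\phi)\le\eta\|f\|_2^2$ and $\|\phi\|_2^2\le R\|f\|_2^2$. Proposition \ref{count} applies. Using (\ref{first}), (\ref{mass}) and (\ref{xy}), we conclude that
\[|J|\le\Tr K+\gamma n\le m\sum_{i=1}^n(x_i+e_i)+\gamma n\le m\sum_{i\in J}y_i+5m\gamma n.\qedhere\]
\end{proof}

\section{A quantitative F\"uredi theorem}

The errors in Proposition \ref{vertex} are proportional to the number of subspaces. We first make this number comparable to the total weight.

\begin{lemma}\label{sample}
Suppose that $\sum x_iP_i\le I$ as in Theorem \ref{main}. Let $0<\epsilon<\frac12$ and $\theta=(\epsilon/m)^2$. There are a set $\Omega\subset[n]$ and a positive contraction $K^0$, with blocks indexed by $\Omega$, such that $\det K^0_S\le\det G_S$ for all $S\subset\Omega$ and
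\[\sum_{i\in\Omega}\lambda_{\min}(K^0_{ii})\ge(1-2\epsilon)\sum_{i=1}^nx_i+\epsilon\theta|\Omega|.\]
\end{lemma}

\begin{proof}
Let $w=\sum x_i$, and note that each $x_i\le1$. Put each $i$ in $\Omega$ independently with probability $\min(1,x_i/\theta)$. Let $\xi_i=\max(x_i,\theta)$ for $i\in\Omega$, and $\xi_i=0$ otherwise. Then
\[\E\xi_i=x_i,\qquad\operatorname{Var}\xi_i\le\theta x_i,\qquad\E|\Omega|\le w/\theta.\]
Write $A=\sum x_iP_i$ and $A'=\sum\xi_iP_i$, and define
\[K^0_{ij}=\sqrt{\xi_i\xi_j}\;V_i^*\max(A',1)^{-1}V_j\qquad(i,j\in\Omega),\]
where the maximum is taken by functional calculus. The nonzero eigenvalues of $K^0$ are those of $\min(A',1)$, so $K^0$ is a positive contraction. It is dominated by the block matrix $(\sqrt{\xi_i\xi_j}\,G_{ij})$. As $\xi_i\le1$, this proves the determinant inequality.

Since $K^0_{ii}\le\xi_iI$, we have $\lambda_{\min}(K^0_{ii})\ge\xi_i-\Tr(\xi_iI-K^0_{ii})$. Summing gives
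\[\sum_{i\in\Omega}\lambda_{\min}(K^0_{ii})\ge\sum\xi_i-\Tr(A'-I)_+.\]
Let $P$ be the projection onto the range of $(A'-I)_+$. Its rank is at most $\Tr A'$, and $0\le(A'-I)_+\le P(A'-A)P$ because $A\le I$. By the Cauchy-Schwarz inequality,
\[\E\Tr(A'-I)_+\le(\E\Tr A')^{1/2}\big(\E\|A'-A\|_2^2\big)^{1/2}\le(mw)^{1/2}(m\theta w)^{1/2}=\epsilon w.\]
So the expectation of $\sum_{i\in\Omega}\lambda_{\min}(K^0_{ii})-\epsilon\theta|\Omega|$ is at least $(1-2\epsilon)w$, and some outcome does as well.
\end{proof}

The next lemma shows how large weights help. For hypergraphs, the same function of the weights appears in \cite{AAZ}.

\begin{lemma}\label{greedy}
Let $Q_1,\dots,Q_r$ be projections of rank $m$ with $\sum y_iQ_i\le I$, where $y_i>0$. Let $\Gamma$ be the Gram matrix of their ranges, and let $0<\epsilon<1$. There is a set $S\subset[r]$ with $\det\Gamma_S\ge\epsilon^{|S|}$ and
\[|S|\ge(1-\epsilon)\sum_{i=1}^r\frac{y_i}{m-(m-1)y_i}.\]
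\end{lemma}

\begin{proof}
Order the indices so that $1\ge y_1\ge\dots\ge y_r$, and examine them in turn. Let $P$ be the projection onto the span of the subspaces accepted so far. We accept $i$ if $\Tr PQ_i\le1-\epsilon$. By the Schur complement formula and (\ref{el1}), each acceptance multiplies the Gram determinant by at least $\epsilon$.

Let $S$ be the set of accepted indices, and consider $P$ just after the index $j$ has been examined. Then
\[\sum_{i\le j}y_i\Tr PQ_i\le\Tr P=m\,|S\cap[j]|.\]
An accepted index contributes $my_i$ to the left side, and a rejected one contributes at least $(1-\epsilon)y_i$. Writing $c_i=m-(m-1)y_i$, we get
\[(1-\epsilon)\sum_{i\le j}y_i\le\sum_{i\in S\cap[j]}c_i\qquad(1\le j\le r).\]
The numbers $1/c_j$ are positive and nonincreasing. Multiply the $j$'th inequality by $1/c_j-1/c_{j+1}$, with $1/c_{r+1}$ taken to be $0$, and sum over $j$.
\end{proof}

We can now prove the main result.

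\begin{proof}[Proof of the estimate in Theorem \ref{main}]
It is enough to prove it with $1-6\epsilon$ in place of $1-\epsilon$, for $\epsilon<\frac16$. Take $\theta$, $\Omega$ and $K^0$ from Lemma \ref{sample}. Put $n'=|\Omega|$ and $w'=\sum_{i\in\Omega}\lambda_{\min}(K^0_{ii})$, so that
\[w'\ge(1-2\epsilon)\sum x_i,\qquad w'\ge\epsilon\theta n'.\]
Apply Proposition \ref{vertex} to $K^0$ with $\gamma=\epsilon^2\theta/9$. This gives $Z$, $K$, $J$ and the $y_i$, with a constant $\Lambda$ that depends only on $m$ and $\epsilon$.

Factor $K_J=W^*W$, where $W$ has block columns $W_i$, and let $Q_i$ be the projection onto the range of $W_i$. Since $W_i^*W_i=K_{ii}\ge y_iI$, the projection $Q_i$ has rank $m$ and
\[\sum_{i\in J}y_iQ_i\le\sum_{i\in J}W_iW_i^*=WW^*\le I.\]
Let $S\subset J$ be the set provided by Lemma \ref{greedy}.

The function $y/(m-(m-1)y)$ is convex on $[0,1]$, so it lies above its tangent at $y=\frac1m$:
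\[\frac y{m-(m-1)y}\ge\frac y{\kappa_m}+\frac{m-1}{m^2\kappa_m^2}\,(my-1).\]
The coefficient of $my-1$ lies between $0$ and $1/(m\kappa_m)$. Summing over $J$ and using the third and second assertions of Proposition \ref{vertex}, we get
\[|S|\ge\frac{1-\epsilon}{\kappa_m}\Big(\sum_{i\in J}y_i-5\gamma n'\Big)\ge\frac{1-\epsilon}{\kappa_m}(w'-9\gamma n')\ge\frac{1-4\epsilon}{\kappa_m}\sum x_i.\]

For the determinant, we have on the one hand
\[\det K_S=\det\Gamma_S\prod_{i\in S}\det K_{ii}\ge(\epsilon\gamma^m)^{|S|}.\]
On the other hand, $K\le Z^{1/2}K^0Z^{1/2}$ with $Z$ block diagonal, and so
\[\det K_S\le\Lambda^{m|S|}\det K^0_S\le\Lambda^{m|S|}\det G_S.\]
Thus $\det G_S\ge\omega^{|S|}$, where $\omega=\epsilon(\gamma/\Lambda)^m$ depends only on $m$ and $\epsilon$. Lemma \ref{detsing} now gives a subset of size at least $(1-6\epsilon)\sum x_i/\kappa_m$ whose Gram matrix is at least $(\epsilon\,\omega^{1/\epsilon}/m)I$.
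\end{proof}

\section{Conclusion}

It remains to give the examples that show optimality, and to say what the method leaves open.

\subsection{Tightness of bounds}\label{tight}

In each example below, at most one index can be selected. Orthogonal direct sums of copies give arbitrarily large examples with the same ratios.

For Theorem \ref{main} with $m=1$, take a single line with weight $1$. For $m\ge2$, take a projective plane of order $m-1$, which for $m=2$ means a triangle. It has $v=m^2-m+1$ points and $v$ lines. Each line has $m$ points, and each point lies on $m$ lines. To each line associate the coordinate subspace of $\C^v$ spanned by its points. Then $\sum P_i=mI$, so the weights $x_i=\frac1m$ are admissible, and their sum is $v/m=\kappa_m$. Any two of these subspaces intersect nontrivially. Hence $\kappa_m$ cannot be decreased.

Repeating every line the same number of times shows that, for these $m$, the term $\kappa_mB$ in Corollary \ref{both} is optimal whenever $B$ is a multiple of $m$.

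For the other term, take a Steiner system on $v=m(B-1)+1$ points, in which every block has $B$ points and every pair of points lies in exactly one block. Each point then lies in $m$ blocks. Use one coordinate for each block, and associate to a point the span of the blocks that contain it. These $v$ subspaces satisfy $\sum P_i=BI$, and any two of them intersect nontrivially. Such systems exist for $B=2$ and every $m$. For each integer $B\ge2$ they exist for infinitely many $m$, by Wilson's theorem \cite{Wil}. In these cases the limiting proportion $1/(mb+1)$ in Theorem \ref{explicit} is optimal as well.

For Theorem \ref{third}, let $n=2k+1$ and let $T^{(j)}$ be the cyclic shift by $j$, for $1\le j\le k$. Any two indices differ by $\pm j$ modulo $n$ for one of these $j$. So if $|S|\ge2$, some $T^{(j)}_S$ has an entry equal to $1$, and hence has norm $1$.

\subsection{Limitations of the method}

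The proof of Theorem \ref{main} gives no reasonable estimate for $\delta(m,\epsilon)$. It also maximizes a function that need not be concave, and we do not claim an efficient algorithm. When there is no projective plane of order $m-1$, we do not know the best constant.

All our theorems select a single set. The solution of the Kadison-Singer problem \cite{MSS2} partitions the whole index set, and it is natural to ask whether the constants found here persist for partitions. The cyclic shift of order three shows that at least three blocks are needed to pave all zero diagonal complex contractions with a uniform bound $x<1$. Theorem \ref{third} shows that a single block can have any proportion below $\frac13$. We do not know whether three blocks suffice.

\section*{Appendix: Proof of Lemma \ref{barrier}}

Suppose that a hermitian matrix $H$ of size at least $2$ satisfies $H>b$ and $\Tr(H-b)^{-1}\le\varphi$. We show that deleting a suitable row and column gives a matrix with the same two properties for $b'=b+1/\varphi$.

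Since $H$ has at least two eigenvalues, the trace bound gives $H>b'$. Let $R=(H-b')^{-1}$, with eigenvalues $r_l$. The eigenvalues of $(H-b)^{-1}$ are $r_l/(1+r_l/\varphi)$. By the Cauchy-Schwarz inequality,
\[(\Tr R)^2\le\sum_l\frac{r_l}{1+r_l/\varphi}\cdot\sum_lr_l(1+r_l/\varphi)\le\varphi\Tr R+\Tr R^2.\]
Deleting the $i$'th row and column of $H-b'$ changes the trace of its inverse to $\Tr R-(R^2)_{ii}/R_{ii}$. For some $i$ we have $(R^2)_{ii}/R_{ii}\ge\Tr R^2/\Tr R$, and for this $i$ the new trace is at most $\varphi$.

Starting from $b=0$ and repeating this $j$ times, we reach a principal submatrix $H'>j/\varphi$ with $\Tr(H'-j/\varphi)^{-1}\le\varphi$. Its smallest eigenvalue is therefore at least $(j+1)/\varphi$.\qed

\end{document}
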